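# The lower algebraic K-theory of the braid groups of the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lower algebraic K-groups of $\mathbb Z[B_4(S^2)]$ and $\mathbb Z[B_5(S^2)]$ exactly. For every $n\ge4$ we compute $K_{-1}(\mathbb Z[B_n(S^2)])$ and the ranks of the Whitehead and reduced projective class groups, and we show that the last two groups are not finitely generated. The main algebraic step is the computation of $NK_0(\mathbb ZQ_8)$ and $NK_1(\mathbb ZQ_8)$.

## 1. Results

Put $G_n=B_n(S^2)$, with $n\ge4$. For a group $G$, write $Wh_1(G)=Wh(G)$, $Wh_0(G)=\widetilde K_0(\mathbb ZG)$, and $Wh_q(G)=K_q(\mathbb ZG)$ for $q<0$. Let $A^{(\infty)}$ be a countably infinite direct sum of copies of $A$, and set
$$\mathcal N=(\mathbb Z/2)^{(\infty)}\oplus(\mathbb Z/4)^{(\infty)}.$$

**Previous work.** The main theorem of Guaschi, Juan-Pineda and Millán-López [GJM] states that
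$$Wh_1(G_4)\cong\mathbb Z\oplus \mathrm{Nil}_1,\quad Wh_0(G_4)\cong\mathbb Z/2\oplus \mathrm{Nil}_0,\quad Wh_{-1}(G_4)\cong\mathbb Z\oplus\mathbb Z/2,\tag{1}$$
where each $\mathrm{Nil}_q$ is one of $(\mathbb Z/2)^{(\infty)}$, $(\mathbb Z/4)^{(\infty)}$ or $\mathcal N$. It leaves open which one occurs, and it leaves open all $n\ge5$.

Guaschi and Juan-Pineda later gave general descriptions, in terms of equivariant homology groups, of the K-theory of surface braid groups and mapping class groups (see [GJ] and its introduction). I know of no explicit evaluation for $G_n$ with $n\ge5$.

For Nil groups, Weibel [W1] proved that $NK_q(\mathbb ZC_4)\cong(\mathbb Z/2)^{(\infty)}$ for $q=0,1$, and computed $NK_0$ for the dihedral group of order 8. Chinburg, Pappas and Taylor, with Morrow [CPT], recently proved that every twisted Nil group of a finite group has finite exponent. Their results do not determine these groups for $Q_8$.

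**Theorem A.** *The lower K-groups for four and five strings are as follows.*

| | $Wh$ | $\widetilde K_0$ | $K_{-1}$ |
|---|---|---|---|
| $G_4$ | $\mathbb Z\oplus\mathcal N$ | $\mathcal N$ | $\mathbb Z\oplus\mathbb Z/2$ |
| $G_5$ | $\mathbb Z^3\oplus(\mathbb Z/2)^{(\infty)}$ | $(\mathbb Z/2)^{(\infty)}$ | $\mathbb Z^2\oplus\mathbb Z/2$ |

Of these six entries, only $K_{-1}(\mathbb ZG_4)$ is determined in [GJM].

For $e\in\{0,1,2\}$, let $\mathcal D_e$ be the set of divisors of $2(n-e)$ that do not divide 4. These sets are disjoint; let $\mathcal D$ be their union. For $d\in\mathcal D_e$, put $k(d)=(n-e)\gcd(d,2)/d$. Let $s(d)$ and $s^+(d)$ be the numbers of prime ideals dividing $d$ in $\mathbb Q(\zeta_d)$ and in its maximal real subfield. Define
$$(a(d),b(d))=\begin{cases}(s(d)-1,\ s(d)-1)&d\in\mathcal D_1,\\ (s^+(d)-1,\ s(d)-s^+(d))&d\in\mathcal D_0\cup\mathcal D_2.\end{cases}$$
Finally, let $\gamma(m)=\#\{d: d\mid 2m,\ d\nmid m,\ 4\mid\varphi(d)\}$.

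**Theorem B.** *Let $n\ge4$.*

1. *We have*
$$K_{-1}(\mathbb ZG_n)\cong K_{-1}(\mathbb Z\mathrm{Dic}_{4n})\oplus K_{-1}(\mathbb ZC_{2(n-1)})\oplus K_{-1}(\mathbb Z\mathrm{Dic}_{4(n-2)}).$$
*This group is $\mathbb Z^{r}\oplus(\mathbb Z/2)^{\gamma(n)+\gamma(n-2)}$, where $r=\sum_{d\in\mathcal D}a(d)$.*

2. *The other ranks are*
$$\operatorname{rk}\widetilde K_0(\mathbb ZG_n)=\sum_{d\in\mathcal D,\ k(d)\ge2}a(d),\qquad \operatorname{rk}Wh(G_n)=\sum_{d\in\mathcal D}\Big(\frac{\varphi(d)}2-1\Big)+\sum_{d\in\mathcal D,\ k(d)\ge3}b(d).$$
*In particular, $\widetilde K_0(\mathbb ZG_n)$ has elements of infinite order if and only if $n\ge6$.*

3. *Both $Wh(G_n)$ and $\widetilde K_0(\mathbb ZG_n)$ have a direct summand $\mathcal N$ if $n$ is even, and a direct summand $(\mathbb Z/2)^{(\infty)}$ if $n$ is odd.*

For $n\ge6$ we do not determine the full torsion subgroups of $Wh$ and $\widetilde K_0$.

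**Theorem C.** *For $q=0,1$ we have $NK_q(\mathbb ZQ_8)\cong\mathcal N$. Moreover, $4\cdot NK_q(\mathbb ZQ_8,\alpha)=0$ for every automorphism $\alpha$ of $Q_8$.*

The bound 4 is asserted in [GJM]. The proof there uses the vanishing of $NK_1$ of the Lipschitz quaternions, which is false (Remark 2). We therefore give a new proof of the bound. The splitting (1) itself is unaffected.

## 2. Tools

Write $NK_q(A,\alpha)=\ker(K_q(A_\alpha[t])\to K_q(A))$. This group vanishes for regular noetherian $A$, and it is a direct summand of $K_q(A_\alpha[t^{\pm1}])$.

**(K1)** A Milnor square has a Mayer–Vietoris sequence starting at $K_1$. The sequence starts at $K_2$ if all the maps are surjective [Mi, §§3, 6].

**(K2)** Let $J$ be a nilpotent ideal of a commutative ring $B$. Then $K_2(B,J)$ is generated by the Dennis–Stein symbols $\langle a,b\rangle$ with $a$ or $b$ in $J$, with defining relations
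$$\langle a,b\rangle=-\langle b,a\rangle,\quad \langle a,b\rangle+\langle c,b\rangle=\langle a+c-abc,b\rangle,\quad \langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle.$$
If $a$ is a unit, then $\langle a,b\rangle=\{a,1-ab\}$. See [W2, III.5.11].

**(K3)** (Swan, Geller–Weibel [GW].) Let $A\subset B$ be rings with a common ideal $I$. The kernel of $K_1(A,I)\to K_1(B,I)$ is generated by the classes
$$[b|z]=\begin{pmatrix}1-zb&z\\-bzb&1+bz\end{pmatrix},\qquad b\in B,\ z\in I.$$
They are biadditive, depend only on $b\in B/A$ and $z\in I/I^2$, and satisfy $[bc|z]=[b|cz]+[c|zb]$.

The groups $G_n$ and their subgroups satisfy the Farrell–Jones conjecture [JS, BB]. Thus $Wh_q(G)=H_q^G(E_{\mathcal{VC}}G;\mathbf{Wh})$ for these groups $G$. We use three standard consequences.

**(F1)** We have $K_q(\mathbb ZG)=0$ for $q\le-2$. Also $K_{-1}(\mathbb ZG)=\operatorname{colim}K_{-1}(\mathbb ZL)$, over finite subgroups $L$ with inclusions and conjugations as maps [LR].

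**(F2)** Let $\Phi_t(C)$ be the quotient of $K_t(\mathbb ZC)\otimes\mathbb Q$ by the classes induced from proper subgroups. Then
$$K_q(\mathbb ZG)\otimes\mathbb Q\cong\bigoplus_{(C)}\bigoplus_{j+t=q}H_j(Z_GC;\mathbb Q)\otimes_{\mathbb Q[N_GC/Z_GC]}\Phi_t(C),$$
where $(C)$ runs over the conjugacy classes of finite cyclic subgroups [Lü, LS].

**(F3)** For $L=F\rtimes_\alpha\mathbb Z$ with $F$ finite, put $\mathrm{Nil}_q(L)=NK_q(\mathbb ZF,\alpha)\oplus NK_q(\mathbb ZF,\alpha^{-1})$. If $L/F$ is infinite dihedral and $F\rtimes_\alpha\mathbb Z$ is the preimage of its translation subgroup, put $\mathrm{Nil}_q(L)=NK_q(\mathbb ZF,\alpha)$.

If the commensurator $L$ of an infinite cyclic subgroup of $G$ is virtually cyclic, then $\mathrm{Nil}_q(L)$ is a direct summand of $Wh_q(G)$. If $G$ is hyperbolic, then
$$Wh_q(G)=H^G_q(\underline EG;\mathbf{Wh})\oplus\bigoplus_{(L)}\mathrm{Nil}_q(L),$$
summed over conjugacy classes of maximal infinite virtually cyclic subgroups [Ba, LW, DKR].

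## 3. The Nil groups of $Q_8$

### 3.1 Notation

Let $Q=Q_8$, $\Lambda=\mathbb ZQ$, and $V=Q/Z(Q)=\{1,i,j,k\}$. Let $R=\mathbb Z[i,j,k]$ be the Lipschitz quaternions. Let $S=R[\omega]$ be the Hurwitz quaternions, where $\omega=(-1+i+j+k)/2$. The ring $S$ is regular. Its ideal $M=(1+i)S$ lies in $R$, and
$$R/M=\mathbb F_2,\qquad S/M=\mathbb F_4,\qquad M^2=2S,\qquad R/2R=\mathbb F_2V.$$

Write $\nu=1+i+j+k$ in any of these rings. The nontrivial characters of $V$ identify $T=\mathbb ZV/(\nu)$ with $\mathbb Z+2\mathbb Z^3\subset\mathbb Z^3$. The ring $E=\mathbb F_2V/(\nu)=R/M^2$ is a common quotient of $T$ and $R$.

There are three cartesian squares of surjections:
$$\Lambda=\mathbb ZV\times_{\mathbb F_2V}R,\qquad \Lambda=\mathbb Z\times_{\mathbb Z/8}\Lambda/\big(\textstyle\sum_{g\in Q}g\big),\qquad \mathbb ZV=\mathbb Z\times_{\mathbb Z/4}T.\tag{2}$$
The second maps to the third, and $\operatorname{Aut}(Q)$ acts on all of them and on $S$. Let $\delta$ and $\partial$ be the boundary maps of the first two squares.

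### 3.2 The upper bound

Fix $\alpha\in\operatorname{Aut}(Q)$ and write $N_q(A)=NK_q(A,\alpha)$.

**Lemma 1.** *The maps $N_1(R)\to N_1(E)$ and $N_1(T)\to N_1(\mathbb Z/4)$ are injective.*

*Proof.* Let $(A,B,I)$ be obtained from $(R,S,M)$ or $(T,\mathbb Z^3,2\mathbb Z^3)$ by adjoining the twisted variable $t$. The rings $B$, $B/I$ and $A/I=\mathbb F_2[t]$ have regular coefficient rings. Hence $N_1(R)$, respectively $N_1(T)$, is a subgroup of
$$\mathcal K=\ker(K_1(A,I)\to K_1(B,I)).$$
Put $P=I/I^2$. The map $g\mapsto\operatorname{trace}(g-1)$ defines $\operatorname{tr}:\mathcal K\to P/[A,P]$, and $\operatorname{tr}[b|z]=bz-zb$.

Let $\sum u_r\otimes v_r$ be the separability idempotent of $\mathbb F_4$, respectively $\mathbb F_2^3$, over $\mathbb F_2$. It is $\alpha$-invariant. Hence $\sum bu_r\otimes v_r=\sum u_r\otimes v_rb$ in $B/I\otimes_{A/I}B/I$ for all $b\in B$.

Define $h(z)=\sum[u_r|v_rz]$. By (K3), the expression $[u|vz]$ is $A$-balanced in $(u,v)$, so
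$$h(bz)=\sum[bu_r|v_rz]=[b|z]+h(zb).$$
Thus $h$ kills $[A,P]$ and is a left inverse of $\operatorname{tr}$. So $\operatorname{tr}$ embeds $\mathcal K$ in $[B,P]/[A,P]$. For $R$, the trace factors through reduction modulo $M^2$, which proves the first claim.

For $T$, the part of $P$ of degree $m\ge1$ has basis $2e_rt^m$, where $e_1,e_2,e_3$ are the primitive idempotents of $\mathbb Z^3$. Dividing by $[A,P]$ identifies basis vectors in the same $\alpha$-orbit. The image of $[B,P]$ is spanned by those with $\alpha^m(e_r)\ne e_r$.

There is at most one nontrivial orbit. So this image has at most one nonzero element in degree $m$, and that element maps to $2t^m\ne0$ in $(\mathbb Z/4)[t]$. ∎

**Remark 2.** Put $\pi=i-j$, so that $\pi^2=-2$ and $\pi\omega=\bar\omega\pi$. The matrix $[\omega|\pi t]$ lies in $GL_2(R[t])$ and is the identity at $t=0$. Over the commutative ring $E[t]$ its determinant is $1+(\omega-\bar\omega)\pi t\neq1$. So $NK_1(R)\ne0$, contrary to [GJM, §4.3].

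**Proposition 3.** $4N_0(\Lambda)=0$ *and* $4N_1(\Lambda)=0$.

*Proof.* The regular ring $\mathbb Z^4\times S$ contains $\Lambda$, and the two rings share the ideal $8\mathbb Z^4\times4S$. Since $N_0$ vanishes on finite rings, $N_0(\Lambda)$ is a quotient of $N_1((\mathbb Z/8)^4\times S/4)$. This group is generated by units congruent to 1 modulo $2\mathbb Z^4\times M$, and their fourth powers are 1.

Next we show that
$$N_1(\Lambda)=\partial N_2(\mathbb Z/8)+\delta N_2(\mathbb F_2V).$$
Let $\xi\in N_1(\Lambda)$. Its image in $N_1(\mathbb Z/4)$ factors through $N_1(\mathbb Z)=0$, so its image in $N_1(T)$ vanishes by Lemma 1. Its image in $N_1(\mathbb ZV)$ therefore comes from $N_2(\mathbb Z/4)$.

By (K2), $N_2(\mathbb Z/8)\to N_2(\mathbb Z/4)$ is onto. After subtracting an element of $\operatorname{im}\partial$, we may thus assume that $\xi$ vanishes in $N_1(\mathbb ZV)$. It then vanishes in $N_1(E)$, and hence in $N_1(R)$ by Lemma 1. So $\xi\in\operatorname{im}\delta$.

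The group $N_2(\mathbb Z/8)$ is killed by 4: apply $2\langle a,b\rangle=\langle2a-a^2b,b\rangle$ twice, with $a\in(2)$.

Finally, $N_2(\mathbb F_2V)$ is a summand of $K_2(\mathbb F_2\Gamma)$, where $\Gamma=V\rtimes_\alpha\langle t\rangle$. The Grothendieck ring of finite-dimensional $\mathbb F_2\Gamma$-modules acts on this group by tensor product. The permutation module on $\Gamma/\langle t\rangle$ acts as restriction followed by induction. It therefore acts as zero, since $K_2(\mathbb F_2[t^{\pm1}])=0$.

The radical filtration of $\mathbb F_2V$ shows that this module has class $2+w$, where $w$ is the class of $V\cong\mathbb F_2^2$. If $\alpha|_V$ has order at most 2, then $w=2$. If it has order 3, then $w^2=w+2$. In both cases $(2+w)(3-w)=4$, so 4 acts as zero. ∎

### 3.3 A trace invariant

From now on $\alpha=1$ and the polynomial variable is $x$. We write $[x^m]$ for the coefficient of $x^m$. The Dennis trace and the Künneth formula give a map
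$$K_q(A[x])\to HH_q(A)[x]\oplus HH_{q-1}(A)[x]\,dx.$$
Define $\tau_m:K_q(A[x])\to HH_1(A)$ by taking the coefficient of $x^m$ if $q=1$, and the coefficient of $x^{m-1}dx$ if $q=2$.

The group $HH_1(\mathbb F_2V)=\Omega^1_{\mathbb F_2V}$ is graded by $V$. Let $\rho$ permute $i,j,k$ cyclically. Choose a linear functional on the summand of degree $i$ that sends $di$ to 1. Extend it $\rho$-invariantly to degrees $j$ and $k$, and by zero in the identity degree. This gives
$$\theta:HH_1(\mathbb F_2V)\to\mathbb F_2,\qquad\theta(d\nu)=1.$$
We also write $\theta$ for its composites with reduction from $R$, $\mathbb ZV$ and $(\mathbb Z/8)V$.

For a unit $u$ of $\mathbb F_2V[x]$, put $\Theta(u)=\sum_m\theta\tau_m(u)x^m$. Thus $\Theta(u)=\theta(u^{-1}du)$, with $x$ treated as a constant. Direct calculation, using $\nu\,d\nu=0$, gives for $f\in\mathbb F_2[x]$
$$\Theta(1+f(1+i))=\Theta(1+f(1+j))=f+f^2,\qquad\Theta(1+f\nu)=f.\tag{3}$$
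The Dennis trace of $\langle a,b\rangle$ is $\pm\,da\wedge db/(1-ab)$. Hence, for nilpotent $a$,
$$\theta\tau_8\langle a,x\rangle=[x^8]\,\Theta(1-ax).\tag{4}$$

**Lemma 4.** *The map $\theta\tau_m$ vanishes on $NK_1(R)$ and on $NK_2(R)$.*

*Proof.* We use relative derived Hochschild homology over $\mathbb Z$. For a torsion-free ring $A$ with an ideal $I$, let $\widetilde A=A\oplus I\varepsilon$ be the differential graded ring with $|\varepsilon|=1$ and differential $z\varepsilon\mapsto z$. It is a flat model of $A/I$. Writing $C$ for the Hochschild complex, we have
$$HH_1(A,I)=H_2\big(C(\widetilde A)/C(A)\big).$$
By regularity, $NK_q(R)=NK_q(R,M)$ and $NK_q(S,M)=0$. The trace is natural for pairs. So for $\xi\in NK_q(R)$, the class $\tau_m(\xi)$ lifts to an element
$$\eta\in\ker\big(HH_1(R,M)\to HH_1(S,M)\big).$$
Suppose that $\theta(\eta)=1$. Replacing $\eta$ by $(1+\rho+\rho^2)\eta$, we may assume that $\eta$ is $\rho$-invariant.

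Since $R$ is a twisted group ring of $V$, we have $HH_1(R)=\bigoplus_{g\in V}H_1(V;\mathbb Zg)$, with $V$ acting by conjugation. By the Künneth formula this is $V\oplus\mathbb F_2\{di,dj,dk\}$. Its only nonzero $\rho$-invariant element is $d\nu$.

Therefore $\eta$ differs from the class of $1\otimes\nu\varepsilon$ by a class from the derived group $HH_2(\mathbb F_2)$. Such a class is represented by a chain in $\widetilde{\mathbb Z}=\mathbb Z\oplus2\mathbb Z\varepsilon$.

We now construct a cocycle that detects $\eta$ over $S$. After localizing at 2, we have $S=\mathbb Z[\omega]\oplus\mathbb Z[\omega]\pi$ and $M=\pi S$. For $w\in\mathbb Z[\omega]$, define on $\widetilde S/4$
$$D(w\pi^r)=rw\pi^r\quad(r\ge0),\qquad D(w\pi^r\varepsilon)=rw\pi^r\varepsilon\quad(r\ge1).$$
This respects $\pi^{r+2}=-2\pi^r$, because $2\pi^{r+2}=-4\pi^r$. So $D$ is a well-defined derivation commuting with the differential.

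The map $\lambda(z\varepsilon)=\operatorname{Re}(z)\bmod4$ is a trace on $M\varepsilon$. Define $c(a_0\otimes a_1)=\lambda(a_0Da_1)$ when exactly one factor contains $\varepsilon$, and put $c=0$ on $S^{\otimes3}$. The derivation and trace properties show that $c$ kills Hochschild boundaries. It also kills the internal boundaries $z\otimes z'\varepsilon-z\varepsilon\otimes z'$. So it defines a map $c:HH_1(S,M)\to\mathbb Z/4$.

Both $2$ and $\nu$ lie in $\mathbb Z[\omega]\pi^2$. Hence $c(1\otimes\nu\varepsilon)=2$, whereas $c(1\otimes2\varepsilon)=c(2\varepsilon\otimes1)=0$. Thus $c(\eta)=2\ne0$, a contradiction. ∎

The next lemma uses a logarithm of Maazen–Stienstra type, and a norm congruence in the spirit of the Oliver–Taylor group logarithm.

**Lemma 5.** *The map $\theta\tau_8$ vanishes on $NK_2(\mathbb ZV)$.*

*Proof.* For $a,b\in\mathbb Z_2[x]$, at least one of them divisible by 2, put
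$$L(a,b)=\sum_{r\ge1}\frac{a^rb^{r-1}}r\,db=-\log(1-ab)\,\frac{db}b.$$
This form has integral coefficients and satisfies the last two relations of (K2). Moreover,
$$L(a,b)+L(b,a)=d\sum_r(ab)^r/r^2.$$
The last sum is integral, because $2^r/r^2\in\mathbb Z_2$. So the coefficient of $x^7dx$ in this expression is divisible by 8.

If $2\mid a$, then $L(a,b)\bmod8$ depends only on $a$ and $b$ modulo 8. Taking the coefficient of $x^7dx$ therefore defines a homomorphism
$$\ell:K_2\big((\mathbb Z/8)[x],(2)\big)\to\mathbb Z/8.$$

Let $B=(\mathbb Z/8)V[x]$ and $J=(2,1+i,1+j)$. We claim that on $K_2(B,J)$,
$$\sum_\chi\ell\circ\chi_*=4\,\theta\tau_8,\tag{5}$$
where $\chi$ runs over the four characters of $V$.

*Generators.* The symbols $\langle a,s\rangle$ with $a\in J$ and $s\in\{x,2,1+i,1+j\}$ generate $K_2(B,J)$. Indeed, for $b\in J^r$, the symbol $\langle a,b\rangle$ is additive in $b$ modulo symbols $\langle a,b'\rangle$ with $b'\in J^{r+1}$. The ideal $J^r$ is additively spanned by monomials in the four listed elements, and the third relation of (K2) handles monomials. Descending induction on $r$ completes the argument.

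*The case $s\ne x$.* The left side of (5) vanishes because $\chi(s)$ is constant. Modulo 2 we have $s^2=0$, so with $a'=\partial a/\partial x$,
$$\tau_8\langle a,s\rangle=[x^7](a'+saa')\,ds.$$
Write $a=\sum a_rx^r$. Then $[x^7]a'=8a_8$ and $[x^7]aa'=8\sum_{r<4}a_ra_{8-r}+4a_4^2$. So the right side vanishes too.

*The case $s=x$.* Put $\operatorname{Nm}(u)=\prod_\chi\chi(u)$. The left side of (5) is $-[x^8]\log\operatorname{Nm}(1-ax)$. By (4), it suffices to prove
$$\operatorname{Nm}(u)\equiv1+4\Theta(u)\pmod 8\qquad(u\in1+J).$$
Both sides are multiplicative. Both equal 1 for $u=1+2y$, because $\sum_\chi\chi(y)$ is divisible by 4 and the four $\chi(y)$ agree modulo 2. The remaining generators of $1+J$ are lifts of the units in (3). Their norms are $(1+2f)^2$ and $1+4f$, as required. This proves (5).

An element of $NK_2(\mathbb ZV)$ maps into $NK_2((\mathbb Z/8)V)\subset K_2(B,J)$. Each $\chi_*$ kills it, because $NK_2(\mathbb Z)=0$. Now apply (5). ∎

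### 3.4 Proof of Theorem C

By Proposition 3 and [LPW, Theorem C], each $NK_q(\Lambda)$ with $q=0,1$ is $H^{(\infty)}$ for some finite abelian group $H$ killed by 4. It therefore suffices to find, in each degree, an element of order 4 and an element of order 2 that is not divisible by 2.

**Degree 0.** The group $NK_1(\mathbb F_2V)$ consists of units and has exponent 2. The image of $NK_1(\mathbb ZV)$ in it is trivial, because $\mathbb ZV$ is reduced. By Lemma 4, $\Theta$ therefore descends to $\operatorname{im}\delta\subset NK_0(\Lambda)$.

The square $R=S\times_{\mathbb F_4}\mathbb F_2$ gives $NK_0(R)=0$. The rings $\Lambda\subset\mathbb Z^4\times R$ share the ideal $8\mathbb Z^4\times2R$. This yields a surjective boundary map
$$\partial':NK_1(\mathbb Z/8)^4\times NK_1(\mathbb F_2V)\to NK_0(\Lambda).$$
On the last factor $\partial'$ equals $\delta$, since the two patching constructions give the same module.

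For $f\in x\mathbb Z[x]$, put $g=f+f^2$. Let $e_{\chi,f}$ be the image under $\partial'$ of the unit $1+2f$ in the coordinate $\chi$. The unit $1+g\sum_{v\in V}\chi(v)v$ of the fourth corner, $(\mathbb ZV/8\mathbb Z^4)[x]$, is killed by $\partial'$. Its coordinates are $(1+2f)^2$ at $\chi$, then 1 at the other characters, and $1+g\nu$ in the last factor. Hence
$$2e_{\chi,f}=\delta\big(1+(f+f^2)\nu\big).\tag{6}$$
By (3), $\Theta(2e_{\chi,x})=x+x^2\ne0$. So $e_{\chi,x}$ has order 4.

The elements $e_{\chi,f}$ and $\operatorname{im}\delta$ generate $NK_0(\Lambda)$. So the elements (6) generate $2NK_0(\Lambda)$, and on this subgroup $\Theta$ takes only values of the form $f+f^2$. Thus $\delta(1+x\nu)$, on which $\Theta$ takes the value $x$, has order 2 and is not divisible by 2.

**Degree 1: an element of order 4.** Take $f=x^8$ in (6) and multiply by $[x]\in K_1(\mathbb Z[x^{\pm1}])$. Boundary maps commute with this product up to sign. So in $K_1(\Lambda[x^{\pm1}])$,
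$$2\,(e_{\chi,f}\cdot[x])=\pm\,\delta(\beta),\qquad\beta=\langle(x^7+x^{15})\nu,\ x\rangle\in NK_2(\mathbb F_2V).$$
By (3) and (4), $\theta\tau_8(\beta)=1$. By Lemmas 4 and 5 and exactness, $\delta(\beta)\ne0$. Projecting $e_{\chi,f}\cdot[x]$ to the direct summand $NK_1(\Lambda)$ gives an element of order 4.

**Degree 1: an indivisible element of order 2.** Let $\zeta=\zeta_3$ and $\mathcal O=\mathbb Z[\zeta]$. We use two results from Oliver's book [O].

- By [O, Example 14.4], $SK_1(\mathbb Z[C_3\times Q])_{(2)}=Cl_1(\mathbb Z[C_3\times Q])_{(2)}\cong\mathbb Z/2$, while $SK_1(\mathbb ZQ)=0$.
- By [O, Chapter 3], for an order $\mathfrak A$ the group $Cl_1(\mathfrak A)_{(2)}$ is naturally the cokernel of the norm residue map $K_2^c(\widehat{\mathfrak A}_2)\to C(\mathbb Q\mathfrak A)_{(2)}$. Each matrix algebra over $\mathbb Q(\zeta)$ contributes $\{\pm1\}$ to the target.

Since $\mathbb Z_2C_3=\mathbb Z_2\times\widehat{\mathcal O}_2$, it follows that $SK_1(\mathcal OQ)_{(2)}\cong\mathbb Z/2$ is a quotient of $\{\pm1\}^5$. Four coordinates belong to the linear characters, and the fifth belongs to $M_2(\mathbb Q(\zeta))$.

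Let $z$ be the involution of $Q$. The symbol $\{z,1+\zeta\nu\}$ is trivial in the first four coordinates. In the fifth it gives the Hilbert symbol $(-1,-3-2\zeta)=(-1,7)_{\mathbb Q_2}=-1$. So the fifth coordinate dies in the quotient.

The automorphisms $g\mapsto\chi(g)g$ permute the other four coordinates transitively. Hence the coordinate of the trivial character gives the generator $\kappa$ of $SK_1(\mathcal OQ)_{(2)}$.

By naturality, and because $SK_1(\mathcal O)=0$, the class $\kappa$ dies in both $K_1(\mathcal O)$ and $K_1(\mathcal OQ/(\sum g))$. So $\kappa\in\partial K_2(\mathcal O/8)$. The group $K_2(\mathcal O/8)$ is a quotient of $K_2^c(\widehat{\mathcal O}_2)=\{\pm1\}$. It is generated by $\{-1,1+2\zeta\}$, since $1+2\zeta$ has norm 3.

Evaluation at $x=\zeta$ maps $NK_1(\Lambda)$ into $SK_1(\mathcal OQ)_{(2)}=\mathbb Z/2$, and it sends $\partial\{-1,1+2x\}$ to $\kappa$. This element therefore has order 2 and is not divisible by 2. ∎

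### 3.5 Proof of Theorem A for $n=4$

In (1), $\mathrm{Nil}_q$ is the sum $\bigoplus\mathrm{Nil}_q(L)$ of (F3). By [GJM, §3.2], each $L$ has maximal finite normal subgroup $Q_8$, and $L=Q_8\times\mathbb Z$ occurs. By Theorem C, the countable group $\mathrm{Nil}_q$ is killed by 4 and has a summand $\mathcal N$. An abelian group of finite exponent is a direct sum of cyclic groups, so $\mathrm{Nil}_q\cong\mathcal N$. ∎

## 4. Finite subgroups and $K_{-1}$

Put $G=G_n$. It is the fundamental group of the space of $n$-element subsets $X\subset\mathbb P^1(\mathbb C)$. The universal cover of this space is $SL_2(\mathbb C)\times\mathcal T$, where $\mathcal T$ is Teichmüller space. The group $G$ acts properly on $\mathcal T$, and every finite subgroup has a contractible fixed set (Kerckhoff).

The actions of $G$ and $SL_2(\mathbb C)$ on the cover are free and commute. A point lying over both $X$ and $p\in\mathcal T$ therefore identifies $G_p$ with the stabilizer of $X$ in $SL_2(\mathbb C)$.

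Thus an element of finite order greater than 2 has two distinct eigenvalues. Call an eigenvalue *marked* if its eigenline belongs to $X$. The *signature* of the element is its pair of eigenvalues together with the marking. Its *type* is the number of marked eigenvalues. The signature is locally constant on the connected fixed set, so it is a conjugacy invariant.

Consider the configurations
$$X_0=\mu_n,\qquad X_1=\mu_{n-1}\cup\{0\},\qquad X_2=\mu_{n-2}\cup\{0,\infty\}.$$
Let $H_e\le G$ correspond to the matrices preserving both $X_e$ and $\{0,\infty\}$. Then
$$H_0\cong\mathrm{Dic}_{4n},\qquad H_1\cong C_{2(n-1)},\qquad H_2\cong\mathrm{Dic}_{4(n-2)}.$$
Call a finite cyclic or dicyclic group *large* if it does not embed in $Q_8$. The next lemma refines the conjugacy classification of [GG] by keeping track of the conjugating maps.

**Lemma 6.** *Every large subgroup $L\le G$ is conjugate into exactly one $H_e$. Any two maps $L\to H_e$ induced by conjugation in $G$ differ by an inner automorphism of $H_e$.*

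*Proof.* Choose a configuration $X$ preserved by $L$. In suitable coordinates $L$ acts through $w\mapsto\zeta_mw$ with $m\ge3$, and possibly also $w\mapsto1/w$. Let $e=|X\cap\{0,\infty\}|$.

The invariant configurations containing the same non-free orbits as $X$ form a connected space, namely a configuration space of a punctured quotient sphere. One of them meets $\mathbb C^*$ in $\{w^{n-e}=1\}$ or in $\{w^{n-e}=-1\}$. This is clear in the cyclic case. In the dicyclic case, the two sets realize both possible choices among the orbits $\{w^m=\pm1\}$, given the parity of $(n-e)/m$.

Lifting a path to this configuration conjugates $L$ into $H_e$. The elements of $H_e$ whose order does not divide 4 are diagonal and have type $e$. Hence $e$ is unique.

Now suppose that $L$ and $gLg^{-1}$ both lie in $H_e$. Let $u$ generate the diagonal subgroup of $L$. By invariance of the signature, $gug^{-1}=u^{\pm1}$, and the sign is positive if $e=1$. After multiplying $g$ by an element of $H_e$, we may assume that $gug^{-1}=u$.

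It remains to treat $L=\langle u,y\rangle$ with $y$ antidiagonal. The antidiagonal elements of $H_e$ form two classes under conjugation by its diagonal subgroup. These classes have different signatures:

- if $n-e$ is even, their types are 0 and 2;
- if $n-e$ is odd, they are represented by $y$ and $-y$, which have type 1 and opposite marked eigenvalues.

So $gyg^{-1}$ is conjugate to $y$ by a diagonal element of $H_e$. That element also centralizes $u$. ∎

**Proof of Theorem B(1).** By Dress induction [O, Chapter 11], $K_{-1}$ of a finite group ring is the colimit over any family of subgroups containing the hyperelementary ones. Binary polyhedral groups are not hyperelementary. So the colimit in (F1) may be restricted to cyclic and dicyclic subgroups.

Subgroups of $Q_8$ have $K_{-1}=0$. For a large subgroup $L$, Lemma 6 gives a canonical map $K_{-1}(\mathbb ZL)\to K_{-1}(\mathbb ZH_e)$, compatible with inclusions and conjugations. These maps define an inverse to
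$$\bigoplus_eK_{-1}(\mathbb ZH_e)\to K_{-1}(\mathbb ZG).$$

The rank is computed in Section 5. By Carter [C], the torsion of $K_{-1}(\mathbb ZH)$ has one summand $\mathbb Z/2$ for each simple factor of $\mathbb QH$ with even Schur index and odd local indices at all primes dividing $|H|$. Cyclic groups contribute none.

For $H=\mathrm{Dic}_{4m}$ (a case also treated by Magurn), the nonsplit factors are the quaternion algebras
$$\big(\mathbb Q(\zeta_d)/\mathbb Q(\zeta_d)^+,\,-1\big),\qquad d\mid2m,\quad d\nmid m,\quad d>2.$$
Each ramifies at all $\varphi(d)/2$ real places. It can ramify at a finite prime only if the quadratic extension does. There is at most one such prime, and it divides $d$. By reciprocity, the algebra splits at all finite primes exactly when $4\mid\varphi(d)$. So the number of summands is $\gamma(m)$. ∎

## 5. Ranks

We apply (F2). By Lemma 6, the conjugacy classes of finite cyclic subgroups of order not dividing 4 correspond bijectively to their orders $d\in\mathcal D$.

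**Coefficients.** We have $K_t(\mathbb ZC_d)\otimes\mathbb Q\cong\bigoplus_{c\mid d}\Phi_t(C_c)$, compatibly with inversion. Since $\widetilde K_0(\mathbb ZC_d)$ is finite, $\Phi_0(C_d)=0$ for $d>1$. By the unit theorem, $\Phi_1(C_d)$ has dimension $\varphi(d)/2-1$ for $d>2$, and inversion acts trivially on it.

Let $\Sigma_c$ be the set of primes of $\mathbb Q(\zeta_c)$ dividing $c$. Carter's exact sequence [C] is
$$0\to\mathbb Z\to K_0(\mathbb QC_d)\oplus\bigoplus_{p\mid d}K_0(\mathbb Z_pC_d)\to\bigoplus_{p\mid d}K_0(\mathbb Q_pC_d)\to K_{-1}(\mathbb ZC_d)\to0.$$
The group $K_0(\mathbb Q_pC_d)$ has a basis indexed by the primes over $p$ in the fields $\mathbb Q(\zeta_c)$ with $c\mid d$. The group $K_0(\mathbb Z_pC_d)$ has a basis indexed by those with $p\nmid c$.

Induction on $d$ now gives $\Phi_{-1}(C_d)\cong\mathbb Q[\Sigma_d]/\mathbb Q$ for $d>1$, with inversion acting as complex conjugation. Its $+1$ and $-1$ eigenspaces have dimensions $s^+(d)-1$ and $s(d)-s^+(d)$.

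In particular, subgroups of order 2 and 4 contribute nothing in degrees at most 1. Since $G$ has finite abelianization, the trivial subgroup contributes only $K_0(\mathbb Z)\otimes\mathbb Q$.

**Centralizers.** Let $C=\langle u\rangle$ have order $d\in\mathcal D_e$. The space $\mathcal T^C/Z_GC$ parametrizes, up to $SL_2(\mathbb C)$, configurations equipped with a symmetry having the signature of $u$. Diagonalizing this symmetry and dividing by it identifies the space with
$$Y_k=\{k\text{-element subsets of }\mathbb C^*\}/\mathbb C^*=M_{0,k+2}/S_k,\qquad k=k(d).$$
Thus $H_*(Z_GC;\mathbb Q)=H_*(Y_k;\mathbb Q)$.

By Lemma 6, $N_GC/Z_GC$ is trivial if $e=1$. Otherwise it has order 2, and its generator inverts $C$ and acts on $Y_k$ by $\iota:w\mapsto1/w$.

**Lemma 7.** *The space $H_j(Y_k;\mathbb Q)$ is one-dimensional for $0\le j<k$ and zero otherwise. The involution $\iota$ acts on it by $(-1)^{\lfloor j/2\rfloor}$.*

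*Proof.* The variety $M_{0,k+2}$ is a hyperplane complement, so Frobenius at a large prime $p$ acts on its $H^j$ by $p^j$ [Le]. For $\sigma\in\{1,\iota\}$, the trace formula shows that the $\sigma$-twisted form of $Y_k$ has
$$\sum_j(-1)^j\operatorname{tr}\big(\sigma\mid H^j(Y_k)\big)\,p^{k-1-j}$$
points over $\mathbb F_p$.

Let $U$ be the split one-dimensional torus if $\sigma=1$, and the nonsplit one if $\sigma=\iota$. By Lang's theorem, the same count equals the number of reduced effective divisors of degree $k$ on $U$, divided by $|U(\mathbb F_p)|=p\mp1$.

These divisors have generating function $Z(t)/Z(t^2)$, where $Z(t)=(1\mp t)/(1-pt)$. Subtracting 1 and dividing by $p\mp1$ gives, respectively,
$$\frac t{1-pt}\cdot\frac1{1+t}\qquad\text{and}\qquad\frac t{1-pt}\cdot\frac{1-t}{1+t^2}.$$
Comparing coefficients proves the lemma. ∎

**Proof of Theorem B(2).** By Lemma 7, the term of (F2) with $t=-1$ and $j<k(d)$ has dimension $a(d)$ for $j=0,1$, and dimension $b(d)$ for $j=2$. The term with $t=1$ and $j=0$ has dimension $\varphi(d)/2-1$. Summing gives all three rank formulas, including the one in B(1).

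For $n\le5$, every $k(d)$ equals 1. For $n\ge6$ we have $6\in\mathcal D$, $k(6)=\lfloor n/3\rfloor\ge2$ and $a(6)=1$. This proves the last assertion. ∎

## 6. Nil summands for all $n$

**Proof of Theorem B(3).** By §3.5 we may assume that $n\ge5$.

For a finite subgroup $F\le G$ preserving a configuration $X$, let $r(F)$ be the number of points of $\mathbb P^1/F$ that are branch points or images of points of $X$. By Birman–Hilden theory, $N_GF$ agrees, up to finite index and finite kernel, with the mapping class group of a sphere with $r(F)$ marked points. Its virtual cohomological dimension is therefore $r(F)-3$. If $r(F)\ge4$, then $N_GF$ is not virtually cyclic, and it contains pseudo-Anosov elements, obtained by lifting.

We choose $F$ so that $r(F')<r(F)$ for every finite subgroup $F'\supsetneq F$.

- If $n$ is even, take $F=Q_8$, with $X$ consisting of $\lfloor n/4\rfloor$ free orbits and at most one orbit of size 2. Then $r(F)=3+\lfloor n/4\rfloor$, while $r(F')\le3+\lfloor n/8\rfloor$.
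- If $n$ is odd, take $F=C_4$, so that $r(F)=(n+3)/2$. A Klein four-group has only even orbits on $\mathbb P^1$. So the image of $F'$ in $PSL_2(\mathbb C)$ is cyclic of order 4 or has order at least 6. Hence $r(F')\le\max(2+n/4,\ 3+n/6)<r(F)$.

It follows that $F$ is the largest finite subgroup of $G$ normalized by $N_GF$. Indeed, a larger one $F'$ would give $N_GF\le N_GF'$, contradicting the cohomological dimensions.

Pseudo-Anosov elements are loxodromic WPD elements for the action on the curve graph (Masur–Minsky, Bestvina–Fujiwara). We use the following result of [AMS, §5]. If $H\le G$ is not virtually cyclic and contains a loxodromic WPD element, then it contains one, $h$, such that $\langle h\rangle$ has commensurator $E_G(H)\times\langle h\rangle$ in $G$. Here $E_G(H)$ is the largest finite subgroup of $G$ normalized by $H$.

Taking $H=N_GF$ gives a commensurator $F\times\mathbb Z$. By (F3), $NK_q(\mathbb ZF)$ is a direct summand of $Wh_q(G)$. Now apply Theorem C if $n$ is even, and Weibel's computation for $C_4$ if $n$ is odd. ∎

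## 7. Five strings

Let $G=G_5$. It contains no $Q_8$, so its finite subgroups are cyclic or dicyclic. Its elements of order 4 have type 1. By the deformation argument of Lemma 6, all subgroups $C_4$ are conjugate. By invariance of the signature, $N=N_G(C_4)$ centralizes $C_4$.

The maximal finite subgroups are the conjugates of $H_0=\mathrm{Dic}_{20}$, $H_1=C_8$ and $H_2=\mathrm{Dic}_{12}$. An element of order 3, 5 or 8 has $k(d)=1$, so it fixes exactly one point of $\mathcal T$. Hence the maximal finite normal subgroup of an infinite virtually cyclic subgroup has order dividing 4.

Let $\mathcal F$ be the family consisting of

- the finite subgroups of order dividing 4, and
- the infinite virtually cyclic subgroups whose maximal finite normal subgroup has order at most 2.

The infinite members are $\mathbb Z$, $C_2\times\mathbb Z$ and $C_4*_{C_2}C_4$. Every member has $Wh_q=0$ for $q\le1$. This follows from (F3) and the vanishing of $Wh_q(C_2)$, $Wh_q(C_4)$ and $NK_q(\mathbb ZC_2)$ in these degrees.

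*Claim.* Every virtually cyclic subgroup $L\notin\mathcal F$ lies in exactly one subgroup conjugate to one of $H_0$, $H_2$, $N$. These three groups are self-normalizing.

Suppose first that $L$ has an element of order 3 or 5. Then $L$ is finite, and the required subgroup is the stabilizer of the unique fixed point of that element. No conjugate of $N$ contains $L$, since $G$ has no element of order 12 or 20.

Otherwise $L$ is $C_8$, or $L$ is infinite with a normal subgroup $C_4$. In either case $L$ lies in the normalizer of its $C_4$, and in no conjugate of $H_0$ or $H_2$. Two commuting copies of $C_4$ coincide, because finite abelian subgroups of $G$ are cyclic. This gives uniqueness. The same observations show that the three groups are self-normalizing, which proves the claim.

Checking fixed sets with the claim shows that $E_{\mathcal{VC}}G$ is the homotopy pushout of
$$E_{\mathcal F}G\longleftarrow\coprod_HG\times_HE_{\mathcal F\cap H}H\longrightarrow\coprod_HG\times_HE_{\mathcal{VC}}H,\qquad H\in\{H_0,H_2,N\},$$
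as in [LW]. The first two spaces have trivial $\mathbf{Wh}$-homology in degrees at most 1. So for $q\le1$,
$$Wh_q(G_5)\cong Wh_q(\mathrm{Dic}_{20})\oplus Wh_q(\mathrm{Dic}_{12})\oplus Wh_q(N).\tag{7}$$

The group $N/C_4$ acts effectively on the disc $\mathcal T^{C_4}$. The quotient orbifold parametrizes the configurations
$$\{w(w^4+aw^2+1)=0\},\qquad a^2\ne4,$$
modulo $a\sim-a$. It is a once-punctured plane with a single cone point, of order 2, at $a=0$. Thus $N/C_4\cong C_2*\mathbb Z$, and $N$ is the fundamental group of a graph of groups with one vertex group $C_8$ and one edge group $C_4$.

Since $C_4$ is central in $N$, all the Nil terms of $N$ are untwisted Nil groups of $\mathbb ZC_4$. By (F3) and [W1],
$$Wh_q(N)\cong Wh_q(C_8)\oplus(\mathbb Z/2)^{(\infty)}\qquad(q=0,1).$$

For $\mathrm{Dic}_{20}$, $\mathrm{Dic}_{12}$ and $C_8$, the Whitehead groups are $\mathbb Z^2$, $0$ and $\mathbb Z$. The reduced projective class groups are $\mathbb Z/2$, $\mathbb Z/2$ and $0$ [GJM, §§2.3–2.4]. Substituting in (7) gives the first two entries for $G_5$ in Theorem A. The third is Theorem B(1). ∎
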